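\documentclass[10pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,framed,hyperref}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newtheorem{Corollary}{Corollary}
\newtheorem{Remark}{Remark}
\newtheorem{Example}{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\title{On Dividing a Ball into $d+1$ Parts:\\ the Sharp Order of the Diameter and the Non-Optimality of the Simplex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A ball of unit diameter in $\R^d$ can be divided into $d+1$ parts of smaller diameter, but not into $d$. Let $D_d$ be the infimum of the largest diameter of a part. We prove that $1-D_d$ is of order $1/d$, which removes the logarithm from the 1984 bound of Larman and Tamvakis. Hadwiger showed that the division induced by a regular simplex is optimal for $d\le3$. We prove that it is not optimal for any $d\ge5$, and that as $d\to\infty$ it misses $1-D_d$ by a constant factor. We also show that the Borsuk graph on $\Sp^{d-1}$ has chromatic number $O(d)$ exactly when its angular parameter is $O(1/\sqrt d)$.
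\end{abstract}

\section{Introduction}\label{sec:intro}

Let $d\ge2$, let $\Sp^{d-1}$ be the unit sphere of $\R^d$, and let $\rho$ be its geodesic distance. For $A\subset\Sp^{d-1}$, let $\gap(A):=\rho(A,-A)$, which is $\pi$ minus the geodesic diameter of $A$. Define
\begin{equation}\label{eq:def}
\delta(d,N):=\sup\Bigl\{\min_{1\le i\le N}\gap(A_i):\ A_1\cup\dots\cup A_N=\Sp^{d-1}\Bigr\}.
\end{equation}
By the Lusternik--Schnirelmann--Borsuk theorem \cite{Bor,Mat}, $\delta(d,N)=0$ for $N\le d$. Our objective is to estimate the first nonzero value, $\delta_d:=\delta(d,d+1)$.

This quantity has two classical interpretations. First, let $D_d$ be the infimum of the numbers $D$ such that a ball of unit diameter in $\R^d$ is a union of $d+1$ sets of diameter at most $D$. Then
\[
D_d=\cos(\delta_d/2).
\]
Indeed, a cover of the ball restricts to its boundary, and a cover of the boundary extends by coning to the center. Coning does not increase the largest diameter, since some part contains two of the $2d$ points $\pm e_j/2$. Second, the Borsuk graph $B(d,\delta)$ joins $x,y\in\Sp^{d-1}$ when $\rho(x,y)>\pi-\delta$. Its independent sets are the sets of gap at least $\delta$. Thus $\delta_d$ is the threshold beyond which its chromatic number exceeds the topological bound $d+1$.

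The determination of $D_d$ goes back to Hadwiger \cite{Had}; see \cite[Chapter D]{CFG} for this circle of problems and \cite{ST} for Borsuk graphs. The standard candidate for the optimum is the following.

\begin{Example}\label{ex:simplex}
Project the facets of an inscribed regular simplex radially onto the sphere. With $p=\lfloor d/2\rfloor$ and $q=\lceil d/2\rceil$, each of the $d+1$ parts has gap
\begin{equation}\label{eq:sigma}
\delta_d^{\triangle}:=\arccos\sigma=\frac{2+o(1)}{\sqrt d},\qquad\text{where}\qquad \sigma:=\sqrt{\frac{pq}{(p+1)(q+1)}}.
\end{equation}
This value is known; we recompute it in Lemma~\ref{lem:pairs}. It gives $D_d\le1-(\frac12+o(1))/d$.
\end{Example}

To our knowledge, the best results in the other direction are the following. They are not used in our proofs.

\begin{Theorem}[\cite{Had}, \cite{LT}]\label{thm:known}
For $d\le3$ one has $\delta_d=\delta_d^\triangle$. For all $d\ge2$ one has $1-D_d\lesssim(\log d)/d$, that is, $\delta_d\lesssim\sqrt{(\log d)/d}$.
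\end{Theorem}

A bound of this order follows by applying concentration of measure to the part of largest measure. That part may have measure only $1/(d+1)$, which is the source of the logarithm. Theorem~\ref{thm:known} leaves open whether the logarithm is needed, and whether the simplex remains optimal for $d\ge4$. We obtain the following answers.
\begin{framed}
\noindent The simplex gives the correct order of $\delta_d$, but it does not give the correct value in any dimension $d\ge5$.
\end{framed}

\subsection{Structure of this work}

Section~\ref{sec:main} states the results and explains the ideas behind them. Section~\ref{sec:proof} proves the upper bound on $\delta_d$ and the non-optimality of the simplex. Section~\ref{sec:outlook} lists what remains open. The asymptotic improvement and the bound for more than $d+1$ parts are proved in the appendices.

\subsection{Notation}

We write $[N]=\{1,\dots,N\}$, $e_j$ for the canonical basis vectors, $\one_Q=\sum_{j\in Q}e_j$ and $\one=\one_{[N]}$. The Euclidean norm is $|\cdot|$, the Euclidean distance is $\dist$, and $\omega_{d-1}$ is the $(d-1)$-dimensional volume of $\Sp^{d-1}$. The relations $\lesssim$, $\gtrsim$ and $\asymp$ hide absolute constants. In the perturbation arguments the dimension is fixed, and $O(\cdot)$ and $C$ may depend on it.

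\section{Main Results}\label{sec:main}

\paragraph{The order of $\delta_d$.} The first result is a volume bound without a logarithm.

\begin{Theorem}\label{thm:upper}
For every $d\ge2$,
\[
\delta_d\le\Bigl(\frac{\omega_{d-1}}{d(d+1)}\Bigr)^{1/(d-1)}\le\sqrt{\frac{2\pi e}{d}}.
\]
\end{Theorem}

\paragraph{Non-optimality of the simplex.} The next two results improve on Example~\ref{ex:simplex}, first in each dimension and then asymptotically.

\begin{Theorem}\label{thm:strict}
For every $d\ge5$, $\delta_d>\delta_d^\triangle$. The better covers can be taken arbitrarily close to the simplicial one.
\end{Theorem}

\begin{Theorem}\label{thm:asymp}
$\displaystyle\liminf_{d\to\infty}\sqrt d\,\delta_d>2$.
\end{Theorem}

Since $D_d=\cos(\delta_d/2)$, Theorems~\ref{thm:upper} and~\ref{thm:asymp} give the following.

\begin{Corollary}\label{cor:ball}
There is an absolute constant $c>0$ such that, for all sufficiently large $d$,
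\[
1-\frac{\pi e}{4d}\le D_d\le1-\frac{\frac12+c}{d}.
\]
The lower bound holds for every $d\ge2$.
\end{Corollary}

\paragraph{More parts.} The order $1/\sqrt d$ persists for any number of parts that is linear in $d$.

\begin{Theorem}\label{thm:many}
For all $d\ge2$ and $N\ge d+1$,
\[
\delta(d,N)\lesssim\frac{\log(1+N/d)}{\sqrt d}.
\]
Equivalently, the chromatic number of $B(d,\delta)$ is at least $d\,(e^{c\delta\sqrt d}-1)$ for an absolute constant $c>0$.
\end{Theorem}

\subsection{Examples}

\begin{Example}
For $d=2$, Theorem~\ref{thm:upper} gives the exact value $\delta_2=\pi/3$. For $d=3$ it gives $\delta_3\le1.024$, while the true value is $\arccos(1/\sqrt3)=0.955\ldots$. For $d=4$ we obtain $0.841\le\delta_4\le0.996$.
\end{Example}

\begin{Example}\label{ex:blocks}
We recall a standard cover by caps. Let $1\le b\le d$, split the coordinates into $m=\lceil d/b\rceil$ blocks of size at most $b$, and take a $\frac12$-net of size at most $5^b$ in the unit sphere of each block. Every unit vector has a block of norm at least $m^{-1/2}$. Hence the caps $\{x:\ip xu\ge\frac78m^{-1/2}\}$, with $u$ in one of the nets, cover $\Sp^{d-1}$, and
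\[
\delta\bigl(d,\,5^b\lceil d/b\rceil\bigr)\ge\sqrt{b/d}.
\]
Together with Theorem~\ref{thm:many}, this shows that $B(d,\delta)$ has chromatic number $O(d)$ if and only if $\delta=O(1/\sqrt d)$.
\end{Example}

\subsection{Comments}

\begin{Remark}
Both upper bounds encode the cover by an odd map into a cube, with $1$-Lipschitz coordinates. The Borsuk--Ulam theorem forces the image to be large, while Hadamard's inequality bounds the Jacobian. Comparing volumes by means of distance functions is the method of Besicovitch's cube inequality \cite{Bes}; see also \cite{Gro}. For Theorem~\ref{thm:many} we add random exponential shifts, a device from low-diameter graph decompositions \cite{MPX}, and count ties of the kind provided by Ky Fan's lemma \cite{Fan}.
\end{Remark}

\begin{Remark}
The diameters of the simplicial parts are attained at finitely many pairs of points, and these pairs are the edges of a graph. No small deformation shortens all the edges to first order. However, a hexagon in this graph supports a motion that preserves every length to first order and, for $d\ge5$, decreases the total length to second order. A correction then distributes the gain over all edges. This is a second-order flex in the sense of tensegrity theory \cite{CW}. The additional difficulty is that whole faces must move, without creating longer diameters elsewhere.
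\end{Remark}

\section{Proofs for \texorpdfstring{$d+1$}{d+1} parts}\label{sec:proof}

\subsection{Preliminaries}

We use three standard facts.
\begin{enumerate}
\item \emph{Borsuk--Ulam theorem} \cite{Bor,Mat}. Every continuous odd map $\Sp^{d-1}\to\R^{d-1}$ has a zero.
\item \emph{Area formula} \cite[Section 3.2]{Fed}. Let $M$ be a compact $k$-dimensional Riemannian manifold, possibly with boundary, let $G:M\to\R^k$ be Lipschitz, and let $h\ge0$ be Borel. Then
\[
\int_M h\,|\det DG|=\int_{\R^k}\sum_{x\in G^{-1}(y)}h(x)\,dy.
\]
\item A continuous map $\Phi$ from a sphere to itself with $\Phi(x)\ne-x$ for all $x$ is homotopic to the identity, and hence surjective.
\end{enumerate}
Stirling's bound $\Gamma(s+1)\ge\sqrt{2\pi s}\,(s/e)^s$ gives
\begin{equation}\label{eq:omega}
\omega_{d-1}=\frac{d\,\pi^{d/2}}{\Gamma(\frac d2+1)}\le\sqrt{2e}\,\Bigl(\frac{2\pi e}d\B Bigr)^{(d-1)/2}.
\end{equation}

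\begin{Lemma}\label{lem:odd}
Suppose that $N$ sets of gap at least $2t>0$ cover $\Sp^{d-1}$. Then there are odd functions $g_1,\dots,g_N$, each $1$-Lipschitz for $\rho$, such that $\max_ig_i(x)=t$ and $\min_ig_i(x)=-t$ for every $x\in\Sp^{d-1}$.
\end{Lemma}

\begin{proof}
We may assume that the sets $A_i$ are nonempty. Let $g_i(x)$ be $\frac12(\rho(x,-A_i)-\rho(x,A_i))$, truncated to $[-t,t]$. This function is odd and $1$-Lipschitz, and it equals $t$ on $A_i$. Each of $x$ and $-x$ lies in one of the sets.
\end{proof}

\subsection{The upper bound}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $N=d+1$, and consider a cover with all gaps at least $\delta=2t>0$. By Lemma~\ref{lem:odd}, $G=(g_1,\dots,g_N)$ maps the sphere into
\[
W:=\{y\in\R^N:\ \max_iy_i=t,\ \min_iy_i=-t\}.
\]
We claim that $G$ is onto $W$. Fix $y\in W$. The quotient $\R^N/\Span(y,\one)$ has dimension $d-1$. The Borsuk--Ulam theorem therefore gives $x$ with $G(x)=\alpha y+\beta\one$ for some real $\alpha,\beta$. The maximum and minimum coordinates of a point of $W$ have sum $0$ and difference $2t$. Hence $\beta=0$ and $|\alpha|=1$, so $G(x)=y$ or $G(-x)=y$.

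For each ordered pair $i\ne j$, let
\[
S_{ij}:=\{x:\ g_i(x)=t,\ g_j(x)=-t,\ |g_l(x)|<t\text{ for all }l\ne i,j\}.
\]
These $d(d+1)$ Borel sets are disjoint. By the claim, $(g_l)_{l\ne i,j}$ maps $S_{ij}$ onto $(-t,t)^{d-1}$. The rows of its differential have norm at most $1$, so its Jacobian is at most $1$ by Hadamard's inequality. By the area formula, $S_{ij}$ has volume at least $\delta^{d-1}$. Summing gives $d(d+1)\delta^{d-1}\le\omega_{d-1}$. The second inequality of the theorem follows from \eqref{eq:omega}.
\end{proof}

\subsection{The diametral pairs of the simplicial cover}

For the rest of this section, $N=d+1$, and we identify $\Sp^{d-1}$ with the unit sphere of $H:=\{x\in\R^N:\sum_jx_j=0\}$. Let $u_j:=e_j-\one/N$. The simplicial parts are
\[
C_i:=\{x\in\Sp^{d-1}:\ x_i=\min_jx_j\}.
\]
Since $x=\sum_{j\ne i}(x_j-x_i)u_j$ for $x\in H$, the set $C_i$ consists of the unit vectors in the cone generated by the basis $(u_j)_{j\ne i}$ of $H$.

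Let $\mathcal G$ be the graph whose vertices are the subsets of $[N]$ of size $p$ or $q$, with $P\sim Q$ when $P\cap Q=\emptyset$ and $|P|+|Q|=d$. Write $E$ for its edge set. The neighbors of $Q$ are the sets $Q^c\setminus\{i\}$ with $i\in Q^c$, so $\deg Q=N-|Q|$. The graph is connected, because two vertices that differ by exchanging one element have a common neighbor.

To each vertex $Q$ we attach the unit vector
\[
w_Q:=\lambda_{|Q|}\sum_{j\in Q}u_j,\qquad\text{where}\qquad\lambda_k:=\sqrt{\frac N{k(N-k)}}.
\]
With $\sigma$ as in \eqref{eq:sigma}, we have
\begin{equation}\label{eq:lambda}
\lambda_p^2=\frac N{p(q+1)},\qquad\lambda_q^2=\frac N{q(p+1)},\qquad\lambda_p\lambda_q=\frac{N\sigma}{pq}.
\end{equation}
In particular, $\ip{w_P}{w_Q}=-\sigma$ whenever $P\sim Q$.

\begin{Lemma}\label{lem:pairs}
The minimum of $\ip xy$ over $x,y\in C_i$ is $-\sigma$. It is attained exactly at the pairs $(w_Q,w_P)$ with $P\sim Q$ and $i\notin P\cup Q$. Moreover, for $P\sim Q$,
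\begin{equation}\label{eq:strict}
\ip{w_P+\sigma w_Q}{u_j}>0\qquad\text{for every }j\in P.
\end{equation}
\end{Lemma}

\begin{proof}
Let $(x,y)$ be a minimizer, with value $-s$. The listed pairs show that $s\ge\sigma>0$, and $s<1$ because $C_i\cap(-C_i)=\emptyset$. Put $a=-x_i>0$ and $b=-y_i>0$. The first-order conditions in the directions $u_j$, $j\ne i$, are
\[
y_j+sx_j\ge0,\text{ with equality if }x_j>-a;\qquad x_j+sy_j\ge0,\text{ with equality if }y_j>-b.
\]
They exclude $(x_j,y_j)=(-a,-b)$. Hence, for $j\ne i$, the pair $(x_j,y_j)$ is one of
\[
(b/s,-b),\qquad(-a,a/s),\qquad(0,0).
\]
Let $Q$ and $P$ be the index sets of the first and second kinds. As $x,y\in H$, we have $|Q|b=s(|P|+1)a$ and $|P|a=s(|Q|+1)b$. Thus
\[
s^2=\frac{|P||Q|}{(|P|+1)(|Q|+1)},\qquad|P|+|Q|\le d.
\]
The fraction is at most $\sigma^2$, with equality only if $\{|P|,|Q|\}=\{p,q\}$. Therefore $s=\sigma$, $x=w_Q$ and $y=w_P$. For $j\in P$, the left side of \eqref{eq:strict} is $a/\sigma-\sigma a>0$.
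\end{proof}

Let $T_Q$ and $U_Q$ be the subspaces of $H$ consisting of the vectors supported on $Q$ and on $Q^c$, respectively. Then $H=\R w_Q\oplus T_Q\oplus U_Q$ is an orthogonal decomposition. If $P\sim Q$, then $T_P\subset U_Q$ and $w_P\perp T_Q$. By symmetry,
\begin{equation}\label{eq:equilibrium}
\sum_{P\sim Q}w_P=-\sigma(\deg Q)\,w_Q.
\end{equation}
The differences of the vectors $w_P$, $P\sim Q$, span $U_Q$. By \eqref{eq:equilibrium} and a dimension count,
\begin{equation}\label{eq:basis}
(w_P)_{P\sim Q}\text{ is a basis of }\R w_Q\oplus U_Q,\text{ the orthogonal complement of }T_Q\text{ in }H.
\end{equation}

\subsection{Shortening all diametral pairs}

In this subsection we prove the following proposition. Item 1 shortens the diameters. Item 2 will let us attach faces to the displaced points.

\begin{Proposition}\label{prop:flex}
Let $d\ge5$. There are $\kappa>0$ and unit vectors $z_Q=w_Q+O(\eps)$ in $H$, defined for small $\eps>0$, such that:
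\begin{enumerate}
\item $\ip{z_P}{z_Q}=-\sigma+\kappa\eps^2+O(\eps^3)$ whenever $P\sim Q$;
\item $\dist\bigl(z_Q,\Span\{z_P:P\sim Q\}\bigr)=O(\eps^2)$ for every vertex $Q$.
\end{enumerate}
\end{Proposition}

We need two lemmas, one for each order in $\eps$.

\begin{Lemma}\label{lem:first}
Let $d\ge5$. There are vectors $a_Q\in T_Q\oplus U_Q$ such that:
\begin{enumerate}
\item $\ip{a_P}{w_Q}+\ip{a_Q}{w_P}=0$ whenever $P\sim Q$;
\item $\sigma(\deg Q)\,a_Q+\sum_{P\sim Q}a_P$ is orthogonal to $T_Q$ for every $Q$;
\item the numbers $K_{PQ}:=\ip{a_P}{a_Q}+\frac\sigma2(|a_P|^2+|a_Q|^2)$ satisfy $K:=\sum_{\{P,Q\}\in E}K_{PQ}>0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Partition $[N]$ as $\{1,2,3\}\cup P_0\cup Q_0$, with $|P_0|=p-1$ and $|Q_0|=q-1$. For $j\in\{1,2,3\}$, with indices read cyclically in $\{1,2,3\}$, put
\[
P_j:=P_0\cup\{j\},\qquad Q_j:=Q_0\cup\{j\},\qquad k_j:=e_{j+1}-e_{j-1}.
\]
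The six edges $P_j\sim Q_l$, $j\ne l$, form a hexagon. The other neighbors of $P_j$ are the $q-1$ sets $(Q_0\setminus\{i\})\cup\{j-1,j+1\}$ with $i\in Q_0$. The other neighbors of $Q_j$ are the $p-1$ sets $(P_0\setminus\{i\})\cup\{j-1,j+1\}$ with $i\in P_0$. Call these vertices \emph{outer}. Since $d\ge5$, we have $|Q_0|\ge2$, so all the sets just listed are distinct. Thus each outer vertex has exactly one neighbor on the hexagon.

Set $n_{P_j}:=\lambda_pk_j$ and $n_{Q_j}:=\lambda_qk_j$, and set $n_Q:=0$ off the hexagon. Then $n_Q\in U_Q$ for all $Q$. Let $r_Q$ be the orthogonal projection of $\sum_{P\sim Q}n_P$ onto $T_Q$, and define
\[
\tau_Q:=-\frac{r_Q}{\sigma\deg Q},\qquad a_Q:=n_Q+\tau_Q.
\]

\emph{Item 1.} The vectors $\tau_Q$ do not contribute, since $w_P\perp T_Q$ for $P\sim Q$. On the edge $P_j\sim Q_l$, the expression equals $\lambda_p\lambda_q(\ip{k_j}{e_l}+\ip{k_l}{e_j})=0$. If $R$ is an outer neighbor of $P_j$ or $Q_j$, then $n_R=0$ and $\ip{k_j}{\one_R}=0$. On every other edge, $n$ vanishes at both ends.

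\emph{Item 2.} This follows from the definition of $\tau_Q$, because $n_Q$ and the vectors $\tau_P$, $P\sim Q$, lie in $U_Q$.

\emph{Item 3.} We have $n_Q\perp\tau_Q$, and $\tau_P\perp\tau_Q$ for $P\sim Q$. The mixed terms in $\sum_E\ip{a_P}{a_Q}$ add up to $\sum_Q\ip{r_Q}{\tau_Q}$. Therefore
\begin{equation}\label{eq:K}
K=\sum_{\{P,Q\}\in E}\ip{n_P}{n_Q}+\frac\sigma2\sum_Q(\deg Q)|n_Q|^2-\sum_Q\frac{|r_Q|^2}{2\sigma\deg Q}.
\end{equation}
Since $|k_j|^2=2$ and $\ip{k_j}{k_l}=-1$ for $j\ne l$, \eqref{eq:lambda} shows that the first two terms total
\[
-6\lambda_p\lambda_q+3\sigma\bigl((q+1)\lambda_p^2+(p+1)\lambda_q^2\bigr)=\frac{3N\sigma}{pq}(d-2).
\]
For the last term, note that $k_{j-1}+k_{j+1}=-k_j$ is supported outside $P_j$ and $Q_j$. Hence $r_Q=0$ on the hexagon. An outer neighbor of $P_j$ has degree $p+1$ and $r=\lambda_pk_j$. An outer neighbor of $Q_j$ has degree $q+1$ and $r=\lambda_qk_j$. At all remaining vertices $r=0$. Consequently
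\[
\sum_Q\frac{|r_Q|^2}{2\sigma\deg Q}=\frac{3(q-1)\lambda_p^2}{\sigma(p+1)}+\frac{3(p-1)\lambda_q^2}{\sigma(q+1)}=\frac{3N\sigma}{pq}\Bigl(\frac{q-1}p+\frac{p-1}q\Bigr).
\]
Both fractions in the last bracket are at most $1$. So \eqref{eq:K} gives $K\ge\frac{3N\sigma}{pq}(d-4)>0$.
\end{proof}

\begin{Lemma}\label{lem:second}
Let $(h_{PQ})\in\R^E$ have sum zero. Then there are $b_Q\in U_Q$ with $\ip{b_P}{w_Q}+\ip{b_Q}{w_P}=h_{PQ}$ on every edge.
\end{Lemma}

\begin{proof}
Let $(\mu_{PQ})\in\R^E$ be orthogonal to the range of the linear map in question. Fix $Q$. For $b\in U_Q$ and $P=Q^c\setminus\{i\}$, we have $\ip b{w_P}=-\lambda_{d-|Q|}b_i$. Hence $\sum_{i\in Q^c}\mu_{Q^c\setminus\{i\},Q}\,b_i=0$ for every $b\in U_Q$, so $\mu$ is constant on the edges at $Q$. As $\mathcal G$ is connected, $\mu$ is constant on $E$. The range therefore contains every vector of sum zero.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:flex}]
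Take $a_Q$ from Lemma~\ref{lem:first}, let $\kappa:=K/|E|$, and apply Lemma~\ref{lem:second} with $h_{PQ}=\kappa-K_{PQ}$. Define
\[
z_Q:=\frac{w_Q+\eps a_Q+\eps^2b_Q}{|w_Q+\eps a_Q+\eps^2b_Q|}=w_Q+\eps a_Q+\eps^2\Bigl(b_Q-\frac{|a_Q|^2}2w_Q\Bigr)+O(\eps^3).
\]
For $P\sim Q$, the coefficient of $\eps$ in $\ip{z_P}{z_Q}$ vanishes by item 1 of Lemma~\ref{lem:first}. The coefficient of $\eps^2$ is $K_{PQ}+h_{PQ}=\kappa$. This proves item 1.

By \eqref{eq:equilibrium},
\[
\sigma(\deg Q)z_Q+\sum_{P\sim Q}z_P=\eps\Bigl(\sigma(\deg Q)a_Q+\sum_{P\sim Q}a_P\Bigr)+O(\eps^2).
\]
By item 2 of Lemma~\ref{lem:first} and \eqref{eq:basis}, the bracket is a fixed linear combination of the $w_P$, $P\sim Q$. Replacing each $w_P$ by $z_P$ changes it by $O(\eps)$. This proves item 2.
\end{proof}

\subsection{End of the proof of Theorem~\ref{thm:strict}}

Let $z_Q$ be given by Proposition~\ref{prop:flex}, and let $T_Q'$ be the orthogonal complement in $H$ of $\Span\{z_P:P\sim Q\}$. By \eqref{eq:basis}, the orthogonal projections onto $T_Q'$ and $T_Q$ differ by $O(\eps)$. Let $M_Q:H\to H$ be the linear map that sends $w_Q$ to $z_Q$, projects $T_Q$ orthogonally to $T_Q'$, and fixes $U_Q$ pointwise. Then $M_Q=I+O(\eps)$.

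Choose continuous functions $\chi_Q:\Sp^{d-1}\to[0,1]$, independent of $\eps$ and with disjoint supports, such that $\chi_Q=1$ near $w_Q$. Define
\[
\Phi(x):=\frac{\Psi(x)}{|\Psi(x)|},\qquad\text{where}\qquad\Psi(x):=x+\sum_Q\chi_Q(x)(M_Q-I)x.
\]
The map $\Phi$ is continuous and moves each point by $O(\eps)$. Hence it is surjective, and the compact sets $\Phi(C_1),\dots,\Phi(C_N)$ cover the sphere. It remains to show that, for small $\eps>0$,
\begin{equation}\label{eq:goal}
\ip{\Phi(x)}{\Phi(y)}>-\sigma\qquad\text{for all }i\in[N]\text{ and all }x,y\in C_i.
\end{equation}
It suffices to prove \eqref{eq:goal} in a neighborhood, independent of $\eps$, of each minimizing pair of Lemma~\ref{lem:pairs}. Indeed, outside these neighborhoods $\ip xy$ is bounded away from $-\sigma$ by compactness. Fix such a pair $(w_Q,w_P)$.

\medskip\noindent\emph{Reduction to the faces.} Points $x,y\in C_i$ near $w_Q,w_P$ are positive multiples of
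\[
\tilde x=w_Q+\xi+\sum_{j\in P}\alpha_ju_j,\qquad\tilde y=w_P+\zeta+\sum_{j\in Q}\beta_ju_j,
\]
where $\xi\in T_Q$, $\zeta\in T_P$ and $\alpha_j,\beta_j\ge0$ are small. The number $\ip{\Phi(x)}{\Phi(y)}$ is the cosine of the angle between $M_Q\tilde x$ and $M_P\tilde y$. This cosine is a smooth function of $(\xi,\zeta,\alpha,\beta,M_Q,M_P)$.

At $(0,0,0,0,I,I)$, its derivatives in $\alpha_j$ and $\beta_j$ are $\ip{w_P+\sigma w_Q}{u_j}$ and $\ip{w_Q+\sigma w_P}{u_j}$. These are positive by \eqref{eq:strict}, and they remain positive on a fixed neighborhood. Thus setting $\alpha=\beta=0$ can only decrease the cosine, and we may assume that $\alpha=\beta=0$.

\medskip\noindent\emph{Estimate on the faces.} Now $M_Q\tilde x=z_Q+\xi'$ and $M_P\tilde y=z_P+\zeta'$, with $\xi'\in T_Q'$ and $\zeta'\in T_P'$. By construction, $\xi'\perp z_P$ and $\zeta'\perp z_Q$. Put $s:=|\xi'||\zeta'|$. Since $T_Q\perp T_P$, we have $|\ip{\xi'}{\zeta'}|\le C\eps s$. Item 1 of Proposition~\ref{prop:flex} then gives
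\[
-\ip{z_Q+\xi'}{z_P+\zeta'}\le\sigma-\kappa\eps^2+C\eps^3+C\eps s.
\]
Item 2 gives $|\ip{z_Q}{\xi'}|=O(\eps^2)|\xi'|$. Hence $|z_Q+\xi'|^2\ge1-C\eps^4+\frac12|\xi'|^2$, and likewise for $z_P+\zeta'$. By the Cauchy--Schwarz inequality,
\[
|z_Q+\xi'|\,|z_P+\zeta'|\ge1-C\eps^4+\frac s2.
\]
Therefore, for all sufficiently small $\eps>0$,
\[
-\ip{\Phi(x)}{\Phi(y)}\le\frac{\sigma-\kappa\eps^2+C\eps^3+C\eps s}{1-C\eps^4+s/2}\le\max\Bigl\{\frac{\sigma-\kappa\eps^2+C\eps^3}{1-C\eps^4},\,2C\eps\Bigr\}<\sigma.
\]
This proves \eqref{eq:goal}, and with it Theorem~\ref{thm:strict}.\qed

\section{Summary and Outlook}\label{sec:outlook}

We have shown that $1-D_d\asymp1/d$, and that the simplicial division is not optimal for $d\ge5$, even asymptotically. Three questions remain open.
\begin{enumerate}
\item Is the simplex optimal for $d=4$? In this dimension the two lists of outer vertices in Lemma~\ref{lem:first} coincide, and \eqref{eq:K} gives $K=0$.
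\item What is the asymptotic constant? We show only that the limit points of $\sqrt d\,\delta_d$ lie in $(2,\sqrt{2\pi e}\,]$.
\item For $N=Kd$ with $K$ large and fixed, Example~\ref{ex:blocks} and Theorem~\ref{thm:many} place $\sqrt d\,\delta(d,N)$ between constant multiples of $\sqrt{\log K}$ and $\log K$. What is the correct order?
\end{enumerate}

\appendix
\section{Proof of Theorem~\ref{thm:asymp}}

The eight projected facets of the cube cover $\Sp^3$, and opposite facets are at Euclidean distance $1$. We first improve this distance, and then use the improved cover in blocks of four coordinates.

\subsection{A cover of \texorpdfstring{$\Sp^3$}{the 3-sphere}}

\begin{Lemma}\label{lem:cube}
There are compact sets $B_1,\dots,B_4\subset\Sp^3$ such that the sets $\pm B_i$ cover $\Sp^3$ and $\dist(B_i,-B_i)>1$ for every $i$.
\end{Lemma}

\begin{proof}
Let $Z_i:=\{x\in\Sp^3:x_i=\max_j|x_j|\}$, $D:=\operatorname{diag}(1,1,-1,-1)$ and $\chi(x):=16x_1x_2x_3x_4$. For small $\eps>0$, the map
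\[
\Phi_\eps(x):=\frac{x+\eps\chi(x)Dx}{|x+\eps\chi(x)Dx|}
\]
is odd and surjective. So the sets $B_i:=\Phi_\eps(Z_i)$ and their negatives cover $\Sp^3$. Put $\psi_\eps(x,y):=\ip{\Phi_\eps(x)}{\Phi_\eps(y)}$. Both the supremum norm and the Lipschitz constant of $\psi_\eps-\psi_0$ are $O(\eps)$. By compactness, it suffices to prove that $\psi_\eps(x,y)<\frac12$ for $x\in Z_i$ and $y\in-Z_i$.

Let $v,w\in\{\pm\frac12\}^4$ have the signs of $x,y$, with zero coordinates given either sign. We have $\frac12\le x_i\le1$ and $1-3x_i^2\le x_j^2\le x_i^2$. These imply $|x_j-v_j|\le9(x_i-\frac12)$ for all $j$, and similarly for $y$. With $r:=|x-v|+|y-w|$, it follows that $|x-y|\ge x_i-y_i\ge1+r/18$. Hence
\begin{equation}\label{eq:linear}
\psi_0(x,y)\le\frac12-\frac r{18}.
\end{equation}
We distinguish two cases.
\begin{enumerate}
\item The vectors $v$ and $w$ differ in at least two coordinates. Then $\ip vw\le0$, so $\psi_0(x,y)\le\min\{r,\frac12-\frac r{18}\}\le\frac9{19}$. Thus $\psi_\eps(x,y)<\frac12$ for small $\eps$.
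\item They differ only in coordinate $i$. Then $\chi(v)=-\chi(w)=\pm1$. Moreover, $\ip v{Dv}=\ip w{Dw}=0$ and $\ip{Dv}{Dw}=\ip vw=\frac12$. Since $D$ is symmetric, the terms linear in $\eps$ cancel, and
\[
\psi_\eps(v,w)=\frac12\cdot\frac{1-\eps^2}{1+\eps^2}.
\]
The Lipschitz bound and \eqref{eq:linear} give $\psi_\eps(x,y)\le\psi_\eps(v,w)-(\frac1{18}-C\eps)r<\frac12$ for small $\eps>0$.\qedhere
\end{enumerate}
\end{proof}

\subsection{Passing to high dimensions}

Choose absolute constants $\theta>0$ and $\gamma\in(1,2]$ such that the closed Euclidean $\theta$-neighborhood $B_i^+$ of $B_i$ in $\Sp^3$ satisfies $\dist(B_i^+,-B_i^+)\ge\gamma$ for each $i$. Write $d=4m+r$ with $0\le r\le3$. Split $x\in\R^d$ into blocks $x^{(1)},\dots,x^{(m)}\in\R^4$ and $r$ remaining coordinates. Put
\[
t:=\frac{1-d^{-1/4}}{\sqrt{m+r}}.
\]
Our cover of $\Sp^{d-1}$ consists of the following $d+1$ sets:
\begin{itemize}
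\item the $4m$ sets $A_{b,i}:=\{x:|x^{(b)}|\ge t,\ x^{(b)}/|x^{(b)}|\in B_i^+\}$;
\item the $r$ caps $\{x:x_j\ge t\}$, one for each remaining coordinate $j$;
\item the complement $A_0$ of the union of the preceding sets.
\end{itemize}
For unit vectors $u,u'$ and $s,s'\ge0$, we have
\begin{equation}\label{eq:radial}
|su-s'u'|^2=(s-s')^2+ss'|u-u'|^2\ge\min(s,s')^2|u-u'|^2.
\end{equation}
Geodesic distance dominates Euclidean distance. So the sets $A_{b,i}$ and the caps have gap at least $\gamma t$.

To bound the gap of $A_0$, let $x\in A_0$ and $y\in-A_0$. We claim that, in each block,
\begin{equation}\label{eq:block}
|x^{(b)}|\le t+(1+\theta^{-1})|x^{(b)}-y^{(b)}|.
\end{equation}
This is clear if $|x^{(b)}|<t$ or $|y^{(b)}|<t$. Otherwise, let $u,u'$ be the directions of $x^{(b)},y^{(b)}$. As $x\in A_0$, the vector $u$ lies in no $B_i$, so $-u\in B_i$ for some $i$. As $-y\in A_0$, we have $-u'\notin B_i^+$. Hence $|u-u'|>\theta$. By \eqref{eq:radial}, $\min(|x^{(b)}|,|y^{(b)}|)\le\theta^{-1}|x^{(b)}-y^{(b)}|$, and \eqref{eq:block} follows.

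For a remaining coordinate, $x_j<t$ and $y_j>-t$, so $|x_j|\le t+|x_j-y_j|$. The triangle inequality in $\R^{m+r}$ now gives
\[
1=|x|\le t\sqrt{m+r}+(1+\theta^{-1})|x-y|.
\]
Thus $\gap(A_0)\ge d^{-1/4}/(1+\theta^{-1})$, which exceeds $\gamma t$ for large $d$. We conclude that $\delta_d\ge\gamma t=(2\gamma-o(1))/\sqrt d$.\qed

\section{Proof of Theorem~\ref{thm:many}}

Consider a cover by $N\ge d+1$ sets of gap at least $2t>0$, and let $g_1,\dots,g_N$ be given by Lemma~\ref{lem:odd}. Put $\ell:=\log(1+N/d)$. Since $2t\le\pi$, we may assume that $\ell\le\sqrt d$.

\subsection{Topological argument}

\begin{Lemma}\label{lem:tie}
For every $a\in[0,t/2]^N$ there is $x\in\Sp^{d-1}$ at which the maximum of the numbers $h_i(x):=|g_i(x)|+a_i$ is attained by at least $d$ indices. This maximum lies in $[t,3t/2]$.
\end{Lemma}

\begin{proof}
The last assertion holds at every $x$, because $\max_i|g_i(x)|=t$. Suppose that no $x$ has $d$ maximizing indices. Let $m(x)$ be the larger of $t/2$ and the $d$-th largest of the $h_i(x)$. Then $m$ is continuous and even, and $m<\max_ih_i$. Define
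\[
v_i(x):=\sign(g_i(x))\,(h_i(x)-m(x))_+.
\]
These functions are odd, and they are continuous because $|v_i|\le|g_i|$. At each $x$, at least one and at most $d-1$ of them are nonzero. By the Vandermonde determinant, the odd map
\[
x\mapsto\sum_{i=1}^Nv_i(x)\,(1,i,\dots,i^{d-2})\in\R^{d-1}
\]
never vanishes. This contradicts the Borsuk--Ulam theorem.
\end{proof}

\subsection{Probabilistic argument}

Let $\beta:=2\ell/t$. Take $a_1,\dots,a_N$ independent, with density $f(a)=\beta e^{-\beta a}/(1-e^{-\ell})$ on $[0,t/2]$ and distribution function $F$. Since $1/(e^\ell-1)=d/N$,
\begin{equation}\label{eq:hazard}
f(a)\le\beta\Bigl(1-F(a)+\frac dN\Bigr)\qquad\text{for all }a\in\R,
\end{equation}
with equality on $[0,t/2]$.

For $I\subset[N]$ with $|I|=d$, let $Y_I$ be the number of pairs $(x,s)\in\Sp^{d-1}\times[t,3t/2]$ such that
\[
a_i=s-|g_i(x)|\ \text{ for }i\in I,\qquad a_j\le s-|g_j(x)|\ \text{ for }j\notin I.
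\]
By Lemma~\ref{lem:tie}, $\sum_IY_I\ge1$ always. The map $(x,s)\mapsto(s-|g_i(x)|)_{i\in I}$ is Lipschitz, and its Jacobian is at most $2^{d/2}$ by Hadamard's inequality. Apply the area formula conditionally on $(a_j)_{j\notin I}$, and then average. Writing $f_i=f(s-|g_i(x)|)$ and $F_i=F(s-|g_i(x)|)$, we obtain
\[
1\le\sum_I\mathbb EY_I\le2^{d/2}\int_{\Sp^{d-1}}\int_t^{3t/2}\sum_{|I|=d}\prod_{i\in I}f_i\prod_{j\notin I}F_j\,ds\,dx.
\]
By \eqref{eq:hazard}, the integrand is at most
\[
\beta^d\prod_{i=1}^N\Bigl(F_i+\frac{f_i}\beta\Bigr)\le\beta^d\Bigl(1+\frac dN\Bigr)^N\le(e\beta)^d.
\]
As $\beta t/2=\ell$, this yields $1\le(\sqrt2\,e)^d\,\ell\,\omega_{d-1}\,\beta^{d-1}$. By \eqref{eq:omega} and $\ell\le\sqrt d$, it follows that $\beta\gtrsim\sqrt d$. Hence $2t=4\ell/\beta\lesssim\ell/\sqrt d$, as claimed.\qed

\end{document}
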